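\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\XX}{\mathcal X}
\newcommand{\RR}{\mathbb R}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\infconv}{\mathbin{\square}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\sri}{sri}
\DeclareMathOperator{\prox}{prox}
\DeclareMathOperator{\aprox}{aprox}
\DeclareMathOperator{\bprox}{bprox}
\DeclareMathOperator{\Argmin}{Argmin}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\textup{\theenumi}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\sffamily Moreau's Decomposition in Banach Spaces by Separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

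\begin{document}
\maketitle

\begin{abstract}
Combettes and Reyes extended Moreau's decomposition to reflexive
Banach spaces by pairing an anisotropic proximity operator with a
Bregman one. We derive their theorem, under its original hypotheses,
by separating one convex set from the origin. The two proximal
points are read off the normal vector of the hyperplane. No sum
rule, coercivity criterion, or compactness argument is needed.
\end{abstract}

\section{Introduction}

In what follows, $\XX$ is a reflexive real Banach space, identified
with its bidual, and $\pair{\cdot}{\cdot}$ is the pairing between
$\XX$ and its dual $\XX^*$. The respective norms are $\|\cdot\|$ and
$\|\cdot\|_*$. We write $\Gamma_0(\XX)$ for the set of proper lower
semicontinuous convex functions from $\XX$ to
$\left]-\infty,+\infty\right]$. Given $\varphi$ and $f$ in
$\Gamma_0(\XX)$, the domain, the conjugate, and the subdifferential
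of $\varphi$ are $\dom\varphi$, $\varphi^*$, and $\partial\varphi$,
and
\begin{equation}
\label{e:infconv}
(\forall x\in\XX)\quad
(\varphi\infconv f)(x)=\inf_{y\in\XX}\big(\varphi(y)+f(x-y)\big).
\end{equation}

When $\XX$ is a Hilbert space and $f=\|\cdot\|^2/2$, this infimum is
attained at exactly one point, $\prox_\varphi x$. Moreau showed that
these points behave like projections onto orthogonal subspaces.

\begin{proposition}[\cite{Mor62,Mor65}]
\label{p:moreau}
Let $x$ be a point in a Hilbert space $\XX$, let
$\varphi\in\Gamma_0(\XX)$, and put $q=\|\cdot\|^2/2$,
$p=\prox_\varphi x$, and $p^*=\prox_{\varphi^*}x$. Then:
\begin{enumerate}
\item $q(x)=(\varphi\infconv q)(x)+(\varphi^*\infconv q)(x)$.
\item $x=p+p^*$.
\item $\pair{p}{p^*}=\varphi(p)+\varphi^*(p^*)$.
\end{enumerate}
\end{proposition}

Teboulle \cite{Teb92} obtained an analogue for entropy-like
distances in Euclidean spaces, and Alber \cite{Alb00} treated
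projections onto cones in uniformly convex and uniformly smooth
spaces. Combettes and Reyes \cite[Theorem~3.1]{CR13} then allowed
$\XX$ to be any reflexive space and replaced $q$ by any Legendre
function. Their proof constructs two kinds of proximal points
separately, characterizes each by an inclusion, and matches the two
inclusions. Together with its supporting propositions, it invokes
the Attouch--Br\'ezis theorem \cite{AB86} five times. It also uses
the Moreau--Rockafellar coercivity criterion, the existence of
minimizers of coercive functions, and the duality theory of Legendre
functions from \cite{BBC01}. We know of no other proof at this level
of generality. The later versions in \cite{LP22,LP23} are
finite-dimensional: the first refers to earlier work for its proof,
and the second carries the matching of inclusions over to set-valued
operators.

Our aim is to prove the theorem of Combettes and Reyes without any
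of these tools. The idea is borrowed from monotone operator theory.
Simons and Z\u{a}linescu \cite{SZ04} proved Rockafellar's
surjectivity theorem by working with convex functions on
$\XX\times\XX^*$ and finding a point at which two nonnegative gaps
vanish together, and Mart\'{\i}nez-Legaz \cite{ML08} extended that
theorem to operators other than the duality mapping. We show that,
for Moreau's decomposition, this idea reduces to a bare separation
argument and delivers the entire theorem. The separation is carried
out in Section~\ref{sec:2}, which also contains the required
definitions. In Section~\ref{sec:3}, the existence and uniqueness of
both proximal points and all four conclusions are read off one
identity.

\section{Separation and proximity in Banach spaces}
\label{sec:2}

For a convex set $B$, the notation $0\in\sri B$ (strong relative
interior) means that $0\in B$ and
$\bigcup_{\lambda>0}\lambda B=\overline{\operatorname{span}}\,B$.
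This holds in particular when $0\in\inte B$. The only results that
we take for granted are the following textbook facts.

\begin{lemma}[{\cite[Chapters~1 and~2]{Zal02}}]
\label{l:facts}
Let $g\in\Gamma_0(\XX)$, and let $C$ be a convex subset of a real
normed space. Then:
\begin{enumerate}
\item
\label{l:factsi}
$g^*\in\Gamma_0(\XX^*)$ and $g^{**}=g$.
\item
\label{l:factsii}
If $y\in\inte\dom g$, then $g$ is continuous at $y$ and
$\partial g(y)\neq\varnothing$. If, in addition,
$\partial g(y)=\{y^*\}$, then $g$ is G\^ateaux differentiable at $y$
and $\nabla g(y)=y^*$.
\item
\label{l:factsiii}
If $\inte C\neq\varnothing$ and $0\notin C$, then some nonzero
continuous linear functional is nonpositive on $C$.
\end{enumerate}
\end{lemma}

The Fenchel--Young gap of $g\in\Gamma_0(\XX)$ is
\begin{equation}
L_g\colon\XX\times\XX^*\to[0,+\infty]\colon
(y,y^*)\mapsto g(y)+g^*(y^*)-\pair{y}{y^*}.
\end{equation}
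By the definition of $g^*$ and Lemma~\ref{l:facts}\ref{l:factsi},
\begin{equation}
\label{e:FY}
L_g(y,y^*)=0\quad\Leftrightarrow\quad y^*\in\partial g(y)
\quad\Leftrightarrow\quad y\in\partial g^*(y^*).
\end{equation}

\subsection{Common subgradients}

The next proposition is the only existence argument that we need.

\begin{proposition}
\label{p:sep}
Let $f$ and $\varphi$ be in $\Gamma_0(\XX)$. Suppose that $\dom f$
and $\dom f^*$ have nonempty interiors, that
$0\in\sri(\dom f^*-\dom\varphi^*)$, and that
$x\in\inte(\dom f+\dom\varphi)$. Then there exists
$(p,p^*)\in\XX\times\XX^*$ such that
\begin{equation}
\label{e:zero}
L_\varphi(p,p^*)=L_f(x-p,p^*)=0.
\end{equation}
\end{proposition}

\begin{proof}
Let $C\subset\XX\times\XX^*\times\RR$ be the convex set of all
triples $(y+z-x,\,y^*-z^*,\,t)$, where $y,z\in\XX$,
$y^*,z^*\in\XX^*$, and $t\in\RR$ satisfy
\begin{equation}
\label{e:C}
t>\varphi(y)+f(z)+\varphi^*(y^*)+f^*(z^*)-\pair{x}{z^*}.
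\end{equation}
When $y+z=x$ and $y^*=z^*$, the right-hand side is
$L_\varphi(y,y^*)+L_f(z,z^*)\geq 0$. Hence $0\notin C$. To see that
$\inte C\neq\varnothing$, fix $y\in\dom\varphi$ and
$y^*\in\dom\varphi^*$, let $z$ and $z^*$ range over open balls on
which $f$ and $f^*$ are bounded above
(Lemma~\ref{l:facts}\ref{l:factsii}), and let $t$ range over all
sufficiently large numbers. By Lemma~\ref{l:facts}\ref{l:factsiii}
and reflexivity, there is a nonzero
$(p^*,p,\alpha)\in\XX^*\times\XX\times\RR$ such that \eqref{e:C}
implies
\begin{equation}
\label{e:sep}
\pair{y+z-x}{p^*}+\pair{p}{y^*-z^*}\leq\alpha t.
\end{equation}
Letting $t\to+\infty$ shows that $\alpha\geq 0$.

Suppose that $\alpha=0$. Then \eqref{e:sep} says that
$\pair{a}{p^*}\leq\pair{p}{b^*}$ for all
$a\in A=\dom f+\dom\varphi-x$ and $b^*\in B=\dom f^*-\dom\varphi^*$.
Since $0\in B$ and $0\in\inte A$, we get $p^*=0$. Thus $p$ is
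nonnegative on
$\bigcup_{\lambda>0}\lambda B=\overline{\operatorname{span}}\,B$,
which is $\XX^*$ because $\inte B\neq\varnothing$. So $p=0$ as well,
a contradiction.

We may therefore rescale so that $\alpha=1$. Letting $t$ decrease to
the right-hand side of \eqref{e:C} turns \eqref{e:sep} into
\begin{multline}
\big(\pair{y}{p^*}-\varphi(y)\big)+\big(\pair{z}{p^*}-f(z)\big)\\
+\big(\pair{p}{y^*}-\varphi^*(y^*)\big)
+\big(\pair{x-p}{z^*}-f^*(z^*)\big)\leq\pair{x}{p^*}.
\end{multline}
The four variables range independently over the four domains. Taking
suprema and using Lemma~\ref{l:facts}\ref{l:factsi}, we obtain
$\varphi^*(p^*)+f^*(p^*)+\varphi(p)+f(x-p)\leq\pair{x}{p^*}$, that
is, $L_\varphi(p,p^*)+L_f(x-p,p^*)\leq 0$. Both gaps are
nonnegative, so both vanish.
\end{proof}

\subsection{Legendre functions}

A set-valued operator is locally bounded on its domain if each point
of that domain has a neighborhood whose image is bounded.

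\begin{definition}[{\cite[Definition~5.2]{BBC01}}]
\label{d:legendre}
A function $f\in\Gamma_0(\XX)$ is a Legendre function if
$\partial f$ and $(\partial f)^{-1}$ are locally bounded on their
domains, $\partial f$ is single-valued on its domain, and $f$ is
strictly convex on each convex subset of $\dom\partial f$.
\end{definition}

The next lemma gives a meaning to the gradients in the statement of
the theorem. It is due to Bauschke, Borwein, and Combettes
\cite{BBC01}, and it is quoted without proof in \cite{CR13}; the
link between local boundedness and interior points goes back to
Rockafellar \cite{Roc69}. To keep the paper self-contained, we
deduce it from Proposition~\ref{p:sep}, by the classical device of
regularizing with a multiple of the norm.

\begin{lemma}
\label{l:legendre}
Suppose that $f\in\Gamma_0(\XX)$ is a Legendre function. Then $f$
and $f^*$ are G\^ateaux differentiable on the interiors of their
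domains and, for every $(y,y^*)\in\XX\times\XX^*$,
\begin{equation}
\label{e:legendre}
\begin{aligned}
L_f(y,y^*)=0
&\quad\Leftrightarrow\quad
y\in\inte\dom f\;\;\text{and}\;\;y^*=\nabla f(y)\\
&\quad\Leftrightarrow\quad
y^*\in\inte\dom f^*\;\;\text{and}\;\;y=\nabla f^*(y^*).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{e:FY}, $\partial f^*=(\partial f)^{-1}$, and $f$ is affine
on each of the convex sets $\partial f^*(y^*)\subset\dom\partial f$.
Hence $\partial f^*$, like $\partial f$, is single-valued and
locally bounded on its domain. By \eqref{e:FY} and
Lemma~\ref{l:facts}\ref{l:factsii}, it remains to show that
$\dom\partial g\subset\inte\dom g$ for $g\in\{f,f^*\}$. Only local
boundedness is used for this. We write the argument in $\XX$; it is
the same in $\XX^*$.

Let $z^*\in\partial g(z)$, and choose $\mu>0$ and $\rho>0$ such that
all subgradients of $g$ at points within $4\rho$ of $z$ have norm at
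most $\mu$. Let $x\in\XX$ satisfy $\|x-z\|\leq\rho$, and set
$h=2\mu\|\cdot\|$. Then $h^*$ is the indicator function of the
closed ball with center $0$ and radius $2\mu$, whose interior
contains $z^*\in\dom g^*$. Proposition~\ref{p:sep}, with $(h,g)$ in
place of $(f,\varphi)$, thus provides $p\in\XX$ and
$p^*\in\partial g(p)$ such that $\|p^*\|_*\leq 2\mu$ and
$\pair{x-p}{p^*}=2\mu\|x-p\|$. Adding the subgradient inequalities
at $p$ and $z$ gives $\pair{p-z}{p^*-z^*}\geq 0$, and therefore
\begin{equation}
\mu\|x-p\|\leq\pair{x-p}{p^*-z^*}\leq\pair{x-z}{p^*-z^*}
\leq 3\mu\rho.
\end{equation}
Hence $\|p-z\|\leq 4\rho$, so that $\|p^*\|_*\leq\mu$ and
$2\mu\|x-p\|=\pair{x-p}{p^*}\leq\mu\|x-p\|$. Thus $x=p\in\dom g$,
which shows that $z\in\inte\dom g$.
\end{proof}

\subsection{Proximity operators}

Let $f$ and $\varphi$ be in $\Gamma_0(\XX)$, with $f$ a Legendre
function. For $x\in\inte\dom f$ and $y\in\XX$, the Bregman distance
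is $D_f(y,x)=f(y)-f(x)-\pair{y-x}{\nabla f(x)}$, and we put
\begin{equation}
\label{e:diamond}
(\varphi\diamond f)(x)=\inf_{y\in\XX}\big(\varphi(y)+D_f(y,x)\big).
\end{equation}

\begin{definition}[see \cite{BBC03,CR13}]
When the infimum in \eqref{e:infconv} is attained at exactly one
point, that point is the anisotropic proximal point
$\aprox^f_\varphi x$. When the infimum in \eqref{e:diamond} is
attained at exactly one point, that point is the Bregman proximal
point $\bprox^f_\varphi x$.
\end{definition}

By Lemma~\ref{l:legendre}, the same formulas make sense in $\XX^*$
for $f^*$ and $\varphi^*$. No property of either operator is
assumed below.

\section{Main result}
\label{sec:3}

We now prove \cite[Theorem~3.1]{CR13}, including the fact that every
term in it is well defined.

\begin{theorem}
\label{t:main}
Let $f$ and $\varphi$ be in $\Gamma_0(\XX)$. Suppose that $f$ is a
Legendre function and that
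\begin{equation}
\label{e:hyp}
0\in\sri(\dom f^*-\dom\varphi^*)\quad\text{and}\quad
x\in(\inte\dom f)\cap\inte(\dom f+\dom\varphi).
\end{equation}
Then $p=\aprox^f_\varphi x$ and
$p^*=\bprox^{f^*}_{\varphi^*}(\nabla f(x))$ are well defined,
$x-p\in\inte\dom f$, $p^*\in\inte\dom f^*$, and:
\begin{enumerate}
\item
\label{t:i}
$f(x)=(\varphi\infconv f)(x)+(\varphi^*\diamond f^*)(\nabla f(x))$.
\item
\label{t:ii}
$x=p+\nabla f^*(p^*)$.
\item
\label{t:iii}
$\pair{p}{p^*}=\varphi(p)+\varphi^*(p^*)$.
\item
\label{t:iv}
$\pair{p}{\nabla f(x-p)}=\varphi(p)+\varphi^*(\nabla f(x-p))$.
\end{enumerate}
\end{theorem}

\begin{proof}
Set $x^*=\nabla f(x)$. By \eqref{e:legendre},
$x^*\in\inte\dom f^*$, $\nabla f^*(x^*)=x$, and
$f^*(x^*)=\pair{x}{x^*}-f(x)$. Hence
$D_{f^*}(\cdot,x^*)=f(x)+f^*-\pair{x}{\cdot}$. The two functions to
be minimized, $\Phi=\varphi+f(x-\cdot)$ and
$\Psi=\varphi^*+D_{f^*}(\cdot,x^*)$, therefore satisfy
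\begin{equation}
\label{e:key}
(\forall (y,y^*)\in\XX\times\XX^*)\quad
\Phi(y)+\Psi(y^*)=f(x)+L_\varphi(y,y^*)+L_f(x-y,y^*).
\end{equation}
The two gaps are nonnegative and, by Proposition~\ref{p:sep}, they
have a common zero. So the left-hand side has minimum value
$f(x)\in\RR$, attained exactly at the common zeros. Since its
variables are separated, the sets of minimizers $\Argmin\Phi$ and
$\Argmin\Psi$ are nonempty,
\begin{equation}
\label{e:values}
\min\Phi+\min\Psi=f(x),
\end{equation}
and \emph{every} pair $(p,p^*)\in\Argmin\Phi\times\Argmin\Psi$
satisfies \eqref{e:zero}. For every such pair, \eqref{e:legendre}
gives $x-p\in\inte\dom f$, $p^*\in\inte\dom f^*$,
\begin{equation}
\label{e:link}
p=x-\nabla f^*(p^*),\quad\text{and}\quad p^*=\nabla f(x-p).
\end{equation}
Fixing $p^*$ in the first equation shows that $p$ is unique, and the
second then shows that $p^*$ is unique. Thus both proximal points
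are well defined.

\ref{t:i}: This is \eqref{e:values}.

\ref{t:ii}: This is the first equation in \eqref{e:link}.

\ref{t:iii}: This is the equation $L_\varphi(p,p^*)=0$.

\ref{t:iv}: Insert the second equation in \eqref{e:link} into
\ref{t:iii}.
\end{proof}

If $\XX$ is a Hilbert space and $f=q$, then $f^*=q$, both gradients
are the identity, and $D_f(y,x)=q(x-y)$. Theorem~\ref{t:main} then
becomes Proposition~\ref{p:moreau}. The specializations to frames
and to Alber's decomposition can be found in \cite[Section~3]{CR13}.

\begin{remark}
We close with two comments on Proposition~\ref{p:sep}.
\begin{enumerate}
\item
Its statement is not new. The equations \eqref{e:zero} are the
classical extremality relations of Fenchel duality, and they can be
solved by applying a duality theorem twice, once to each problem.
One hyperplane suffices because the set $C$ perturbs both problems
together, and conjugation merely permutes the four functions in
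\eqref{e:C}.
\item
The conditions $0\in\sri(\dom f^*-\dom\varphi^*)$ and
$x\in\inte(\dom f+\dom\varphi)$ serve only to exclude a vertical
hyperplane. When $f$ is a Legendre function, they are also
necessary for \eqref{e:zero} to have a solution. Indeed,
\eqref{e:zero} and \eqref{e:legendre} imply that
$p^*\in(\inte\dom f^*)\cap\dom\varphi^*$ and
$x\in(\inte\dom f)+\dom\varphi$.
\end{enumerate}
\end{remark}

\end{document}
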